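\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\hit{\mathcal H}

\title{Matchings under distance constraints: below the ratio $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bfseries Abstract:}
An instance of the \emph{$d$-distance matching problem} consists of an edge-weighted bipartite graph $G=(S,T;E)$ with $S=\{s_1,\dots,s_n\}$ and a positive integer $d$. One seeks a heaviest edge set that covers no node of $S$ twice, and contains two edges $s_it,s_jt$ only if $|i-j|\geq d$.

\quad We give two deterministic polynomial-time algorithms. For unit weights, we improve the approximation ratio from $3/2+\epsilon$ to $4/3+\epsilon$ for every fixed $\epsilon>0$, also in the cyclic version of the problem. For arbitrary weights, we obtain the ratio $100/67<1.493$, measured against the natural linear programming relaxation. This improves both the bound $2-2/d$ on the integrality gap, for $d\geq4$, and the ratio $e/(e-1)\approx1.582$ known for separable assignment problems. The unweighted result rests on a lemma that finds a small dense subgraph whose edges have no long-range interactions.
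\end{quote}

\section{Introduction}\label{sec:intro}
Let $G=(S,T;E)$ be a bipartite graph with $S=\{s_1,\dots,s_n\}$, let $w:E\to\R_+$, and let $d$ be a positive integer, which is part of the input. A set $M\subseteq E$ is a \emph{$d$-distance matching} if each node of $S$ is incident to at most one of its edges, and $|i-j|\geq d$ for any two distinct edges $s_it,s_jt\in M$. The \emph{$d$-distance matching problem} asks for such a set of maximum weight, and it is called \emph{unweighted} if $w\equiv1$. In the \emph{cyclic} version, $|i-j|$ is replaced by $\min\{|i-j|,n-|i-j|\}$.

One may think of $S$ as a sequence of requests and of $T$ as a set of reusable resources. A resource that serves a request is unavailable for the following $d-1$ requests.

\paragraph{Previous work}
The problem is due to Madarasi~\cite{M1}, who proved that it is NP-hard and that it is fixed-parameter tractable in $d$. He gave a $(3/2+\epsilon)$-approximation for the unweighted case by local search, and a $(2-\frac1d)$-approximation for the weighted case. He also showed that the worst-case integrality gap of the natural relaxation is at least $6/5$, and that the gap is at most $2-\frac1{2d-1}$ for every $d$. In~\cite{M2}, he lowered both weighted upper bounds to $2-\frac2d$ for $d\geq2$ and proved that the unweighted problem is APX-hard. These are also the guarantees reported in the recent paper~\cite{JM}.

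General results yield more in the weighted case. Viewing each node of $T$ as a bin, we get a separable assignment problem whose single-bin problem is solvable by dynamic programming. The algorithm of Fleischer, Goemans, Mirrokni and Sviridenko~\cite{FGMS} therefore has ratio $e/(e-1)$. If the weight of an edge depends only on its end in $T$, then Cheng~\cite{Cheng} attains this ratio against the natural relaxation even online.

The $d$-distance matchings are also the independent sets of a $K_{1,4}$-free graph. For such graphs, swaps of constant size give $3/2+\epsilon$ with unit weights~\cite{HS} and $1.786$ with arbitrary weights~\cite{TW}. With unit weights, Cygan, Grandoni and Mastrolilli~\cite{CGM} obtain $4/3+\epsilon$ in \emph{quasi-polynomial} time. Following work of Sviridenko and Ward~\cite{SW}, the same ratio was reached in polynomial time for $3$-set packing by Cygan~\cite{Cygan} and by F\"urer and Yu~\cite{FY}. These polynomial algorithms use color coding, which relies on a representation by sets of bounded size, as is pointed out in~\cite{SW}. The natural representation of our problem has sets of size $d+1$. Very recently, Wang, Yu and Yu~\cite{WYY} gave a $(3/2+\epsilon)$-approximation for weighted $3$-set packing, and~\cite{Settling} gave polynomial-time algorithms for $K_{1,k+1}$-free graphs with a ratio that is asymptotically $k/4$ as $k\to\infty$.

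\paragraph{Our results}
We prove that the unweighted problem and its cyclic version admit a deterministic polynomial-time $(4/3+\epsilon)$-approximation for every fixed $\epsilon>0$ (Theorem~\ref{thm:unweighted}). The counting that leads to $4/3$ is that of~\cite{CGM,Cygan}; what is new is the polynomial running time for distance constraints. The difficulty is that color coding cannot tell whether two nearby edges at a node of $T$ are compatible. We show that the swap can always be chosen so that all such pairs are examined at almost the same time by a dynamic program (Lemma~\ref{lem:key}).

For arbitrary weights, we round any fractional solution to a $d$-distance matching that retains at least $67\%$ of its weight (Theorem~\ref{thm:weighted}). Thus the weighted problem, too, can be approximated strictly within $3/2$, and the integrality gap is below $3/2$ for every $d$. The two results are proved independently of each other.

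\paragraph{Notation}
The graph $G$ is simple, $E\neq\emptyset$, and we may assume that $d\leq n$. The set of edges at a node $v$ is $\Delta(v)$. We write $R_d(s_i)$ for the interval $\{s_i,\dots,s_{i+d-1}\}$, which is cut off at $s_n$ in the ordinary problem and wraps around in the cyclic one. For a vector $x$ and a set $A$, put $x(A)=\sum_{a\in A}x_a$. Two distinct edges $st$ and $s't'$ \emph{conflict} if $s=s'$, or if $t=t'$ and $R_d(s)\cap R_d(s')\neq\emptyset$. In both versions, the $d$-distance matchings are exactly the edge sets without conflicts.

\section{Weighted $d$-distance matching problem}\label{sec:weighted}
This section deals with the non-cyclic problem and its relaxation from~\cite{M1}:
\begin{equation}\label{lp}\tag{LP1}
\begin{aligned}
\max\ \sum_{e\in E}w_ex_e\quad\text{s.t.}\qquad x&\in\R_+^E,\\
x(\Delta(s))&\leq1&&\forall s\in S,\\
\sum_{s't\in E:\ s'\in R_d(s)}x_{s't}&\leq1&&\forall s\in S,\ t\in T.
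\end{aligned}
\end{equation}
Fix a feasible rational solution $x$. Section~\ref{sec:slots} uses $x$ to define a random instance of ordinary bipartite matching. Section~\ref{sec:load} estimates the contribution of a single node of $S$, and Section~\ref{sec:gap} derives the algorithm.

\subsection{Slots}\label{sec:slots}
For each $t\in T$, place the edges of $\Delta(t)$ one after another on a copy of the real line. That is, assign to $e=s_it$ the half-open interval
\[
I_e=[a_e,a_e+x_e),\qquad\text{where } a_e=\sum_{s_jt\in E:\ j<i}x_{s_jt}.
\]

\begin{cl}\label{cl:far}
Let $e=s_it$ and $f=s_jt$, possibly with $e=f$. If a point of $I_e$ and a point of $I_f$ are at distance at least $1$, then $|i-j|\geq d$.
\end{cl}
\begin{proof}
Suppose that $i\leq j<i+d$. Then $I_e\cup I_f\subseteq[a_e,a_e+1)$ by the constraint of \ref{lp} for $s_i$ and $t$.
\end{proof}

A standard rounding samples a randomly shifted copy of $\Z$ on each line, and lets each node of $S$ keep its heaviest sampled edge. As in~\cite{FGMS}, this retains a $1-1/e$ fraction of the weight. We sample less often, but replace each sample by a pair of points, and leave the choice within the pairs to a matching algorithm. Rounding through a matching between items and slots goes back to Shmoys and Tardos~\cite{ST}, and has recently been used for throughput maximization~\cite{AGTW}.

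\begin{defn}
Given \textbf{offsets} $u_t\in[0,\frac87)$ for $t\in T$, the \textbf{slots} of $t$ are the pairs of points
\[
\bigl\{u_t+\tfrac87h,\ u_t+\tfrac87h+\tfrac17\bigr\},\qquad h\in\Z.
\]
A slot of $t$ \textbf{touches} $e\in\Delta(t)$ if it has a point in $I_e$. Let $y_e$ be half the number of points of the slots of $t$ that lie in $I_e$.
\end{defn}

Points of different slots of $t$ are at distance at least $1$. By Claim~\ref{cl:far}, each edge is touched by at most one slot, so $y_e\in\{0,\frac12,1\}$. Let $G_u$ be the bipartite graph between $S$ and the slots in which every touched edge $e=st$ is represented by an edge of weight $w_e$ from $s$ to the slot touching $e$. Isolated slots are discarded. Again by Claim~\ref{cl:far}, every matching of $G_u$ represents a $d$-distance matching of $G$.

For $s\in S$ and $\theta\geq0$, let $A_{s,\theta}=\{e\in\Delta(s):w_e>\theta\}$, and put
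\[
\Phi(u)=\sum_{s\in S}\int_0^\infty\min\{1,y(A_{s,\theta})\}\,d\theta .
\]

\begin{lem}\label{lem:matching}
The graph $G_u$ has a matching of weight at least $\Phi(u)$.
\end{lem}
\begin{proof}
For each $s\in S$, list $\Delta(s)$ as $e_1,e_2,\dots$ by non-increasing weight, and set
\[
z_{e_i}=\min\{1,y_{e_1}+\dots+y_{e_i}\}-\min\{1,y_{e_1}+\dots+y_{e_{i-1}}\}.
\]
Then $0\leq z\leq y$ and $z(\Delta(s))\leq1$. The intervals $I_e$ of the edges at $t$ are disjoint, so the sum of $y$ over the edges touched by one slot is at most $1$. Hence $z$ is a fractional matching of $G_u$. Each $A_{s,\theta}$ is an initial segment of the list of $s$, so $z(A_{s,\theta})=\min\{1,y(A_{s,\theta})\}$. Integrating over $\theta$ and summing over $s$ gives $wz=\Phi(u)$. The lemma follows from the integrality of the bipartite matching polytope.
\end{proof}

\subsection{The expected load of a node}\label{sec:load}
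Choose the offsets independently and uniformly. The interval $I_e$ contains the left point of some slot with probability $\frac78x_e$, and the same holds for right points. It contains both points of a slot with probability $\frac78\max\{x_e-\frac17,0\}$. Therefore $\E y_e=\frac78x_e$, and the probabilities $p_e=\Pr(y_e=0)$ and $q_e=\Pr(y_e=\frac12)$ are
\begin{equation}\label{eq:pq}
(p_e,q_e)=\begin{cases}
\bigl(1-\frac74x_e,\ \frac74x_e\bigr)&\text{if }x_e\leq\frac17,\\[2pt]
\bigl(\frac78(1-x_e),\ \frac14\bigr)&\text{if }x_e\geq\frac17.
\end{cases}
\end{equation}
The edges of $\Delta(s)$ have different ends in $T$, so their $y$-values are independent.

\begin{cl}\label{cl:calculus}
If $x_e\leq\frac45$, then $\ln p_e+\frac27\cdot\frac{q_e}{p_e}\leq-\frac{31}{25}x_e$.
\end{cl}
\begin{proof}
First let $x_e\leq\frac17$. The left side is $\varphi(q_e)$, where $\varphi(q)=\ln(1-q)+\frac27\cdot\frac q{1-q}$. For $q\in[0,\frac14]$ we have $b:=\frac1{1-q}\in[1,\frac43]$, and
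\[
\varphi'(q)=-b+\tfrac27b^2=-\tfrac57+\tfrac17(b-1)(2b-5)\leq-\tfrac57.
\]
As $\varphi(0)=0$, we get $\varphi(q_e)\leq-\frac57q_e=-\frac54x_e$, which suffices.

Now let $x_e\geq\frac17$ and put $v=1-x_e\in[\frac15,\frac67]$. We must show that
\[
\psi(v)=\ln\frac{7v}8+\frac4{49v}+\frac{31}{25}(1-v)
\]
is non-positive. We have $\psi''(v)=(8-49v)/(49v^3)<0$ on this interval, and $\psi'(\frac57)=\frac75-\frac4{25}-\frac{31}{25}=0$. So the maximum is $\psi(\frac57)=\frac{82}{175}-\ln\frac85$. This is negative, since $\frac{82}{175}<0.469$ and $\ln\frac85>0.470$.
\end{proof}

\begin{lem}\label{lem:load}
For every $s\in S$ and $A\subseteq\Delta(s)$, we have $\E\min\{1,y(A)\}\geq0.67\,x(A)$.
\end{lem}
\begin{proof}
Let $\xi=x(A)\leq1$.

\emph{Case 1: $x_e>\frac45$ for some $e\in A$.} The expectation is at least $\E y_e>0.7$.

\emph{Case 2: $\xi\leq\frac12$.} Put $\mu=\frac78\xi\leq\frac7{16}$. Since $\min\{1,y(A)\}\geq1-\prod_{e\in A}(1-y_e)$, independence gives
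\[
\E\min\{1,y(A)\}\geq1-\exp(-\mu)\geq\mu\bigl(1-\tfrac\mu2\bigr)\geq\tfrac78\cdot\tfrac{25}{32}\,\xi\geq0.68\,\xi.
\]

\emph{Case 3: $\xi\geq\frac12$ and $x_e\leq\frac45$ for all $e\in A$.} Put $\rho=\sum_{e\in A}q_e/p_e$. As $y(A)$ is half-integral,
\[
1-\E\min\{1,y(A)\}=\Pr\bigl(y(A)=0\bigr)+\tfrac12\Pr\bigl(y(A)=\tfrac12\bigr)=\bigl(1+\tfrac\rho2\bigr)\prod_{e\in A}p_e.
\]
We have $1+\frac\rho2=\frac74\bigl(1+\frac{2\rho-3}7\bigr)\leq\frac74\exp\bigl(\frac27\rho-\frac37\bigr)$. Together with Claim~\ref{cl:calculus}, this yields
\[
1-\E\min\{1,y(A)\}\leq\tfrac74\exp\bigl(-\tfrac37-\tfrac{31}{25}\xi\bigr).
\]
The right side is a convex function of $\xi$. It is less than $0.62$ at $\xi=\frac12$, and it equals $0.32990\ldots$ at $\xi=1$. Hence it is at most $1-0.67\xi$ at both ends of $[\frac12,1]$, and therefore on the whole interval.
\end{proof}

\subsection{Integrality gap and approximation algorithm}\label{sec:gap}

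\begin{algorithm}[ht]
\caption{\hspace{0.5cm}\textsc{SlotRounding}}\label{alg:slots}
\begin{algorithmic}
\State Compute an optimal solution $x$ of \ref{lp}.
\For{$t\in T$}
\State Fix $u_t$ so that the conditional expectation of $\Phi$ does not decrease.
\EndFor
\State \textbf{output} the edges represented by a maximum-weight matching of $G_u$
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:weighted}
\textsc{SlotRounding} can be implemented in deterministic polynomial time, and it returns a $d$-distance matching whose weight is at least $0.67$ times the optimum of \ref{lp}. In particular, its approximation ratio and the integrality gap of \ref{lp} are at most $100/67<1.493$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:load},
\[
\E\,\Phi(u)\geq0.67\sum_{s\in S}\int_0^\infty x(A_{s,\theta})\,d\theta=0.67\,wx .
\]
So the offsets fixed by the algorithm satisfy $\Phi(u)\geq0.67\,wx$, and the guarantee follows from Lemma~\ref{lem:matching}.

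It remains to explain how $u_t$ is found. The values $y_e$ for $e\in\Delta(t)$ change only when $u_t$ or $u_t+\frac17$ is congruent modulo $\frac87$ to an end of some $I_e$. This divides $[0,\frac87)$ into at most $4|\Delta(t)|+1$ intervals, and it suffices to try their midpoints. When some offsets are fixed, the variables $y_e$ for $e\in\Delta(s)$ are still independent, and each is either constant or distributed as in~\eqref{eq:pq}. Thus the conditional probabilities of $y(A_{s,\theta})=0$ and of $y(A_{s,\theta})=\frac12$ can be computed exactly in polynomial time. The integrand in the definition of $\Phi$ changes only at the edge weights, so the same is true of the conditional expectation of $\Phi$.
\end{proof}

\begin{remark}
The parameter $d$ was used only in Claim~\ref{cl:far}, which concerns a single node of $T$. So Theorem~\ref{thm:weighted} also holds if each $t\in T$ has its own distance requirement $d_t$.
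\end{remark}

\section{Unweighted $d$-distance matching}\label{sec:unweighted}
This section treats the ordinary and the cyclic problem together. Section~\ref{sec:layered} defines a class of swaps that can be searched in polynomial time. Section~\ref{sec:dense} proves a lemma on dense graphs, which is used in Section~\ref{sec:local} to show that these swaps suffice.

\subsection{Layered improving sets}\label{sec:layered}
Let $M$ be a $d$-distance matching. As in~\cite{M1}, an edge $e\in E\setminus M$ \emph{hits} the edges of $M$ with which it conflicts. They form the set $\hit(e,M)$, and $\hit(X,M)=\bigcup_{e\in X}\hit(e,M)$. A $d$-distance matching $X\subseteq E\setminus M$ is \emph{improving} if $|X|>|\hit(X,M)|$. In this case, $(M\setminus\hit(X,M))\cup X$ is a larger $d$-distance matching.

\begin{cl}\label{cl:three}
Let $M'$ be a $d$-distance matching, let $t\in T$, and let $J$ be an interval of at most $d$ consecutive nodes of $S$. Then $R_d(s)$ meets $J$ for at most two edges $st\in M'$. Consequently, every edge of $G$ conflicts with at most three edges of $M'$.
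\end{cl}
\begin{proof}
If $R_d(s)$ meets $J$, then it contains the first or the last node of $J$. The sets $R_d(s)$ with $st\in M'$ are disjoint, which gives the first statement. For an edge $s't$, apply it with $J=R_d(s')$, and note that $M'$ has at most one edge at $s'$.
\end{proof}

Cut $S$ into \emph{blocks} of $d$ consecutive nodes, the last of which may be shorter. Each $R_d(s)$ meets at most three blocks; the third can occur only in the cyclic case.

\begin{defn}
The \textbf{footprint} of an edge $e=st\in E\setminus M$ is
\[
F(e)=\{s\}\cup\{(t,J):J\text{ is a block meeting }R_d(s)\}\cup\hit(e,M),
\]
and $F(X)=\bigcup_{e\in X}F(e)$. Two edges of $E\setminus M$ are \textbf{close} if their footprints intersect.
\end{defn}

A footprint has at most seven elements. Two edges of $E\setminus M$ are close whenever they are equal, conflict, or hit a common edge of $M$. Compatible edges may be close as well, but only to a limited extent.

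\begin{cl}\label{cl:nine}
If $B\subseteq E\setminus M$ is a $d$-distance matching, then each edge of $B$ is close to at most nine other edges of $B$.
\end{cl}
\begin{proof}
Let $e=st\in B$. No other edge of $B$ has $s$ in its footprint. By Claim~\ref{cl:three}, each of the at most three pairs $(t,J)\in F(e)$ is in the footprint of at most one other edge of $B$, and each of the at most three edges of $\hit(e,M)$ is hit by at most two others.
\end{proof}

\begin{defn}
A set $X\subseteq E\setminus M$ is \textbf{$(p,m)$-layered} if it can be partitioned into possibly empty \textbf{layers} $X_1,\dots,X_m$ of size at most $p$ such that any two close edges of $X$ lie in the same layer or in consecutive layers.
\end{defn}

The next lemma adapts the color coding of~\cite{SW,Cygan}. It uses the following result on perfect hash families~\cite{AYZ,NSS}. For a finite set $U$ and an integer $q\leq|U|$, one can construct in time $2^{O(q)}\mathrm{poly}(|U|)$ a family of maps $U\to\{1,\dots,q\}$ such that every subset of $U$ of size at most $q$ is mapped injectively by some member of the family.

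\begin{lem}\label{lem:search}
There is a deterministic algorithm with running time $2^{O(pm)}(|E|+n)^{O(p)}$ that either returns an improving set, or correctly reports that no improving set is $(p,m)$-layered.
\end{lem}
\begin{proof}
Let $U=F(E\setminus M)$ and $q=7pm$. Take a family as above, or a single injective map if $|U|<q$. For each map $c$ of the family, build the following digraph.

Its nodes are the tuples $(i,Y,C,g)$, where $0\leq i\leq m$, the set $Y\subseteq E\setminus M$ is a $d$-distance matching with at most $p$ edges, $C\subseteq\{1,\dots,q\}$, and $g$ is an integer with $|g|\leq3pm$. There is an arc from $(i,Y,C,g)$ to
\[
\bigl(i+1,\ Y',\ C\cup c(F(Y)),\ g+|Y'|-|\hit(Y',M)\setminus\hit(Y,M)|\bigr)
\]
whenever $Y\cap Y'=\emptyset$, the set $Y\cup Y'$ is a $d$-distance matching, and $c(F(Y'))\cap C=\emptyset$. We look for a path from $(0,\emptyset,\emptyset,0)$ to a node with $i=m$ and $g>0$. This takes the time stated.

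Consider any path of length $m$ from $(0,\emptyset,\emptyset,0)$, and let $Y_1,\dots,Y_m$ be the sets on it. At its node with first entry $i$, we have $C=c(F(Y_1\cup\dots\cup Y_{i-1}))$. Hence $F(Y_i)\cap F(Y_j)=\emptyset$ whenever $|i-j|\geq2$. Such sets $Y_i$ and $Y_j$ are therefore disjoint, have no conflict between them, and hit disjoint subsets of $M$. Consecutive sets are checked by the definition of the arcs. It follows that $X=Y_1\cup\dots\cup Y_m$ is a $d$-distance matching, and that the final value of $g$ is $|X|-|\hit(X,M)|$. If this is positive, then we return $X$.

Conversely, let $X$ be a $(p,m)$-layered improving set. As $|F(X)|\leq q$, some map $c$ of the family is injective on $F(X)$. For this map, the layers of $X$ define a path of the required kind.
\end{proof}

\subsection{Overfull sets in dense graphs}\label{sec:dense}
The graphs of this subsection may have parallel edges, but no loops. For an edge set $Z$, let $V(Z)$ be the set of its ends, and call $Z$ \emph{overfull} if $|Z|>|V(Z)|$. A graph on a non-empty node set $V$ is \emph{$\gamma$-dense} if it has at least $\gamma|V|$ edges. It is \emph{minimally} $\gamma$-dense if, moreover, no proper induced subgraph is $\gamma$-dense. The \emph{ball} of radius $r$ around $v$ consists of the nodes at distance at most $r$ from $v$.

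We will use the following fact: if a connected graph has at most as many edges as nodes, then so does each of its connected subgraphs. Indeed, the missing nodes can be added one at a time, each with a new edge.

\begin{cl}\label{cl:ball}
Let $U_r$ be a ball of radius $r$ in a minimally $\gamma$-dense graph, where $\gamma>1$. If $U_r$ induces at most $|U_r|$ edges, then $|U_r|\geq\gamma^r$.
\end{cl}
\begin{proof}
For every non-empty $U\subseteq V$, the set $V\setminus U$ induces at most $\gamma|V\setminus U|$ edges, so at least $\gamma|U|$ edges have an end in $U$. Let $U_j$ be the ball of radius $j$ around the same node, where $1\leq j\leq r$. By the fact above, $U_j$ induces at most $|U_j|$ edges, and these include all edges with an end in $U_{j-1}$. Hence $|U_j|\geq\gamma|U_{j-1}|$.
\end{proof}

Dense graphs have overfull sets of logarithmic size, as observed by Berman and F\"urer~\cite{BF}. We need this in the following form.

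\begin{cl}\label{cl:bicycle}
Every $2$-dense graph on at most $N$ nodes has an overfull set $Y$ that can be partitioned into at most $\log_2N+2$ layers of size at most six, such that edges with a common end lie in the same layer or in consecutive layers.
\end{cl}
\begin{proof}
Pass to a minimally $2$-dense induced subgraph, pick a node $v$, and let $r=\lfloor\log_2N\rfloor+1$. By Claim~\ref{cl:ball}, the ball of radius $r$ around $v$ induces more edges than it has nodes. So it induces two edges outside a breadth-first search tree rooted at $v$. Let $Y$ consist of these two edges and the four tree paths from their ends to $v$. The union of the paths is a tree on $V(Y)$, so $|Y|=|V(Y)|+1$.

Put an edge of $Y$ into layer $j\in\{0,\dots,r\}$ if the smaller of the distances of its ends from $v$ is $j$. Each of the four paths has at most one edge in each layer. An edge at a node of distance $j$ from $v$ lies in layer $j-1$ or $j$.
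\end{proof}

The main lemma replaces the relation of having a common end by an arbitrary relation of bounded degree. Its proof contracts large cells, as is done to find dense minors in graphs of large girth~\cite{DR}. It then keeps a sparse random set of cells to remove unwanted interactions, in the spirit of the arguments for induced subdivisions in~\cite{KO}.

\begin{lem}\label{lem:key}
For every $\epsilon>0$ and every positive integer $L$, there is an integer $p_0\geq2$ with the following property. Let $\Gamma$ be a $(1+\epsilon)$-dense graph on at most $N$ nodes with maximum degree at most three. Let \textbf{near} be a reflexive and symmetric relation on its edges such that each edge is near at most $L$ edges. Then $\Gamma$ has an overfull set $Z$ that can be partitioned into at most $\log_2N+2$ layers of size at most $p_0$, such that any two near edges of $Z$ lie in the same layer or in consecutive layers.
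\end{lem}
\begin{proof}
Choose a positive integer $r$ with $\epsilon(1+\epsilon)^r>16L(4r+1)$, and set
\[
\pi=\frac1{4L(4r+1)},\qquad p_0=\max\{3^{2r+2},\,6(4r+1)\}.
\]
We may assume that $\Gamma$ is minimally $(1+\epsilon)$-dense. Let $V$ be its node set. If some ball of radius $2r$ induces more edges than it has nodes, then these edges form an overfull set of size at most $3^{2r+2}$, and one layer is enough. So assume that there is no such ball. Then the same is true for radius $r$, and by Claim~\ref{cl:ball}, every ball of radius $r$ has at least $(1+\epsilon)^r$ nodes.

\emph{Cells.} Take an inclusion-wise maximal set of nodes with pairwise distances greater than $2r$. Call them \emph{centers}, and let $k$ be their number. Every node is within distance $2r$ of a center. A breadth-first search started from all centers at once partitions $V$ into $k$ \emph{cells}, each spanned by a tree of depth at most $2r$ rooted at its center. Each node is assigned to a nearest center, so a cell contains the ball of radius $r$ around its center. Thus $|V|\geq(1+\epsilon)^rk$.

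A cell induces a connected subgraph of a ball of radius $2r$, so it induces at most as many edges as it has nodes. Hence at least $\epsilon|V|\geq\epsilon(1+\epsilon)^rk$ edges join two different cells. Call these \emph{cross edges}. For a cross edge $g$, let $P_g$ consist of $g$ and the two tree paths from its ends to the centers of their cells. Then $|P_g|\leq4r+1$, and $V(P_g)$ lies in the two cells of $g$.

\emph{Selecting cells.} A cell \emph{threatens} a cross edge $g$ if it is not one of the two cells of $g$, and it contains an end of an edge that is near some edge of $P_g$. At most $2L(4r+1)=\frac1{2\pi}$ cells threaten $g$. Select each cell independently with probability $\pi$. A cross edge \emph{survives} if both of its cells are selected and no cell threatening it is selected. By the union bound, this has probability at least $\pi^2/2$. So the expected number of surviving edges is at least
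\[
\tfrac12\pi^2\epsilon(1+\epsilon)^rk>2\pi k,
\]
while the expected number of selected cells is $\pi k$. Fix an outcome in which the number of surviving edges is more than twice the number of selected cells. The selected cells, as nodes, and the surviving edges form a $2$-dense graph $K$ on at most $N$ nodes. It has the following property.
\begin{itemize}
\item[$(*)$] If $g,g'$ are edges of $K$ and an edge of $P_g$ is near an edge of $P_{g'}$, then $g$ and $g'$ have a common end in $K$.
\end{itemize}
Indeed, an end of the edge of $P_{g'}$ lies in a cell of $g'$. This cell is selected, so it does not threaten $g$, and hence it is a cell of $g$.

\emph{The overfull set.} Apply Claim~\ref{cl:bicycle} to $K$. Let $Y$ be the resulting set, let $k_Y<|Y|$ be the number of cells that are ends of its edges, and put $Z=\bigcup_{g\in Y}P_g$. Inside each of these $k_Y$ cells, the edges of $Z$ form a tree on the nodes of $V(Z)$ in that cell. Therefore
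\[
|Z|=|Y|+|V(Z)|-k_Y>|V(Z)|.
\]
For each $h\in Z$, choose one $g\in Y$ with $h\in P_g$, and give $h$ the layer number of $g$. Each layer receives at most $6(4r+1)$ edges. By $(*)$, the layer numbers of near edges differ by at most one.
\end{proof}

\subsection{Local search}\label{sec:local}
From now on, let $m=\lfloor\log_2|E|\rfloor+2$. In the next proof, the removal of edges that hit only one edge and the count that follows it are taken from~\cite{CGM,Cygan}. They are included in full because we need control over which edges are close.

\begin{thm}\label{thm:structure}
For every $\epsilon>0$ there is an integer $p$, depending only on $\epsilon$, such that the following holds. If $M$ and $M^*$ are $d$-distance matchings with $|M^*|>(\frac43+\epsilon)|M|$, then $M$ has a $(p,m)$-layered improving set.
\end{thm}
\begin{proof}
Put $\ell=\lceil1/\epsilon\rceil$ and $L=10^{2\ell+1}$. Take $p_0$ from Lemma~\ref{lem:key}, and let $p=10^\ell p_0$. Let $A=M\setminus M^*$ and $B=M^*\setminus M$. Every subset of $B$ is a $d$-distance matching, the edges of $B$ hit only edges of $A$, and
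\begin{equation}\label{eq:surplus}
|B|-|A|=|M^*|-|M|>\bigl(\tfrac13+\epsilon\bigr)|A|.
\end{equation}
By the \emph{distance} of two members of $B$ we mean their distance in the graph on $B$ that joins close pairs. By Claim~\ref{cl:nine}, at most $10^j$ members of $B$ are within distance $j$ of a given one.

An improving set of size at most $2\cdot10^\ell\leq p$ fits into one layer, so assume that there is none. In particular, $A\neq\emptyset$.

\emph{Removing edges that hit one edge.} Start with $A_0=A$ and $B_0=B$. At stage $i$, let $D_i$ be the set of edges of $B_i$ that hit at most one edge of $A_i$. We prove by induction on $i$ that
\begin{itemize}
\item[$(**)$] each edge of $D_i$ hits exactly one edge of $A_i$, and no two edges of $D_i$ hit the same edge of $A_i$.
\end{itemize}
If $|D_i|\leq\epsilon|A|$, then the process stops. Otherwise, we call each $b\in D_i$ the \emph{mate} of the edge of $A_i$ that it hits, and we set
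\[
A_{i+1}=A_i\setminus\hit(D_i,M),\qquad B_{i+1}=B_i\setminus D_i .
\]

Suppose that stage $i$ is reached, and that $(**)$ held at all earlier stages. Each of them removed more than $\epsilon|A|$ edges from $A$, so $i\leq\ell$. Also, $|B_i|-|A_i|=|B|-|A|$. For $Z\subseteq B_i$, let $Z^+$ be the smallest superset of $Z$ that contains the mate of every edge of $A\setminus A_i$ hit by one of its members.

An edge removed from $B$ at stage $j$ hits the edge whose mate it is, and otherwise only edges removed before stage $j$. So when we pass from an edge to the mate of another removed edge that it hits, the stage of removal strictly decreases. The two edges in such a step are close, as they hit a common edge. Hence
\begin{equation}\label{eq:radius}
\text{every member of $Z^+$ is within distance $\ell$ of a member of $Z$.}
\end{equation}
Furthermore, the mates hit no edge of $A_i$, and $Z^+\setminus Z$ consists exactly of the mates of the edges in $\hit(Z^+,M)\setminus A_i$. Distinct edges have distinct mates, so
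\begin{equation}\label{eq:closure}
|Z^+|-|\hit(Z^+,M)|=|Z|-|\hit(Z,M)\cap A_i|.
\end{equation}
If $(**)$ failed at stage $i$, then some $Z\subseteq D_i$ with at most two elements would make the right side of~\eqref{eq:closure} positive. By~\eqref{eq:radius}, $Z^+$ would be an improving set of size at most $2\cdot10^\ell$, contrary to our assumption. This completes the induction.

\emph{Counting.} Let $i$ be the stage at which the process stops, and let $n_j$ be the number of edges of $B_i$ that hit exactly $j$ edges of $A_i$. Then $n_0=0$ and $n_1\leq\epsilon|A|$. By Claim~\ref{cl:three}, we have $n_j=0$ for $j>3$, and $n_1+2n_2+3n_3\leq3|A_i|$. Thus
\[
3|B_i|=3(n_1+n_2+n_3)\leq3|A_i|+2n_1+n_2 .
\]
Using~\eqref{eq:surplus}, we obtain
\[
n_2\geq3(|B|-|A|)-2\epsilon|A|>(1+\epsilon)|A|\geq(1+\epsilon)|A_i| .
\]

\emph{The improving set.} Define a graph $\Gamma$ on the node set $A_i$. Its edges are the $n_2$ members of $B_i$ that hit exactly two members of $A_i$, and each of them joins the two members that it hits. This graph is $(1+\epsilon)$-dense, has at most $|E|$ nodes, and has maximum degree at most three by Claim~\ref{cl:three}. Call two of its edges near if their distance, as members of $B$, is at most $2\ell+1$. Each edge is near at most $L$ edges.

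Lemma~\ref{lem:key} gives an overfull set $Z$, partitioned into at most $m$ layers. Since $V(Z)=\hit(Z,M)\cap A_i$, equation~\eqref{eq:closure} shows that $X=Z^+$ is improving. For each $b\in X$, use~\eqref{eq:radius} to choose an edge $f(b)\in Z$ within distance $\ell$ of $b$, and give $b$ the layer number of $f(b)$. Each layer receives at most $10^\ell p_0=p$ edges. If $b,b'\in X$ are close, then $f(b)$ and $f(b')$ are within distance $2\ell+1$. They are therefore near, and their layer numbers differ by at most one. So $X$ is $(p,m)$-layered.
\end{proof}

\begin{algorithm}[ht]
\caption{\hspace{0.5cm}\textsc{LayeredSearch}}\label{alg:local}
\begin{algorithmic}
\State Let $p$ be the constant of Theorem~\ref{thm:structure}, and let $M:=\emptyset$.
\While{the algorithm of Lemma~\ref{lem:search} returns an improving set $X$}
\State $M:=(M\setminus\hit(X,M))\cup X$
\EndWhile
\State \textbf{output} $M$
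\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:unweighted}
For every fixed $\epsilon>0$, \textsc{LayeredSearch} is a deterministic polynomial-time $(4/3+\epsilon)$-approximation algorithm for the unweighted $d$-distance matching problem and for its cyclic version. The degree of the polynomial does not depend on $d$.
\end{thm}
\begin{proof}
Each iteration enlarges $M$, so there are at most $n$ of them. As $p$ is a constant and $m=O(\log|E|)$, each search takes polynomial time by Lemma~\ref{lem:search}. The output has no $(p,m)$-layered improving set. By Theorem~\ref{thm:structure}, every $d$-distance matching therefore has size at most $(4/3+\epsilon)|M|$.
\end{proof}

\section{Conclusion}
We have shown that the $d$-distance matching problem can be approximated in polynomial time within $4/3+\epsilon$ for unit weights, and within $100/67$ for arbitrary weights. The first ratio equals the one known for $3$-dimensional matching~\cite{Cygan}. Its proof makes little use of the order of $S$, and it is open whether this order allows a ratio below $4/3$. The exponent in the running time grows rapidly with $1/\epsilon$.

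The worst-case integrality gap of \ref{lp} now lies between $6/5$ and $100/67$. Our analysis splits every slot evenly between its two points, whereas the matching algorithm is free to do better, so the upper bound may well be improvable. The weighted cyclic problem is not covered by our rounding.

\end{document}
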